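# A short proof that noncrossing partitions form a lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a finite real reflection group and $c$ a Coxeter element. We give a short, case-free proof that the interval $[1,c]$ in the absolute order is a lattice. The proof is an induction on the rank. It uses only linear algebra and three textbook facts about root systems.

## 1. Introduction

Let $W$ be a finite group generated by reflections of a Euclidean space $V$. It may be reducible or noncrystallographic. Let $\Phi$ be its set of roots, the unit normals to the reflecting hyperplanes, and write $s_\alpha$ for the reflection with root $\alpha$. A *Coxeter element* is the product, in any order, of the reflections in the roots of any simple system of $\Phi$.

A *reduced word* for $w\in W$ is a shortest expression of $w$ as a product of arbitrary reflections of $W$. Its length is denoted by $\ell(w)$. The *absolute order* is defined by
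$$u\le w\iff \ell(u)+\ell(u^{-1}w)=\ell(w).$$
Equivalently, any reduced word for $u$ is a prefix of a reduced word for $w$. Put
$$M(w)=\operatorname{im}(w-1)=\operatorname{Fix}(w)^\perp,\qquad \Phi_w=\Phi\cap M(w).$$

**Theorem.** *For every Coxeter element $c$ of $W$, the interval $[1,c]$ is a lattice. Its meet satisfies $\Phi_{u\wedge w}=\Phi_u\cap\Phi_w$.*

### Previous proofs

For the symmetric group, $[1,c]$ is Kreweras's lattice of noncrossing partitions. The theorem was first proved case by case, in work of Brady [4], Brady and Watt [5], and Bessis [2], who treated all types. I know of three case-free proofs.

* Brady and Watt [7] gave the first. They use Steinberg's ordering of the roots and the Petrie polygon to build a spherical simplicial complex. They then prove that the subcomplex attached to each $w\le c$ is convex.
* Ingalls and Thomas [11] treat crystallographic groups through representations of quivers.
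* Reading [14] identifies $[1,c]$ with a sublattice of the shard intersection order. This uses lattice congruences of the weak order and the theory of sortable elements.

Gobet's account of the subject from September 2026 [9, §2] lists [7] and [14] as the uniform proofs.

### What is new

The contribution is a simpler proof of the theorem at full strength. It rests on the following reduction, which I have not found in the literature.

> By induction on the rank, it suffices to construct the meet of $w$ with a coatom $c'$ of $[1,c]$. Choose the simple system to suit $c'$, so that $c=s_1s_2\cdots s_n$ and $c'=s_2\cdots s_n$. Write $w$ as the product of its own simple reflections, and delete those whose roots lie outside $M(c')$. What remains is $w\wedge c'$.

The earlier proofs construct a model of the whole interval in which all meets can be seen at once. Here the simple system is chosen afresh at each step, and no such model is needed. The proof uses no simplicial complex, Coxeter plane, bipartite Coxeter element, rank-two analysis, weak order, or representation theory.

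Section 2 reproves the standard properties of the absolute order. Section 3 contains the whole argument. The auxiliary statements are known or elementary, and are credited where they appear, but all are proved here.

### Facts assumed

For any subspace $U\subseteq V$, the set $\Psi=\Phi\cap U$ is a root system, possibly empty. A *positive system* of $\Psi$ is a set $\Pi=\{\beta\in\Psi:\lambda(\beta)>0\}$, where $\lambda$ is a linear form that vanishes on no root of $\Psi$. Intersecting $\Pi$ with a smaller subspace gives a positive system of the smaller root system.

The only results used without proof are the following, from [10, §§1.3, 1.4, 1.12].

* **(R1)** A positive system $\Pi$ contains a unique *simple system*: a linearly independent subset of which every root in $\Pi$ is a nonnegative linear combination.
* **(R2)** If $\alpha$ is a simple root of $\Pi$, then $s_\alpha\Pi=(\Pi\setminus\{\alpha\})\cup\{-\alpha\}$.
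* **(R3)** The pointwise stabiliser in $W$ of a subspace is generated by the reflections it contains.

## 2. Standard properties of the absolute order

The following facts go back to Carter [8] and to Brady and Watt [5, 6]. They do not involve Coxeter elements.

**Lemma 1.** *Let $u,w,c$ be arbitrary elements of $W$.*

**(a)** *A word $w=s_{\beta_1}\cdots s_{\beta_k}$ is reduced if and only if the $\beta_i$ are linearly independent, and they then form a basis of $M(w)$. Moreover, $s_\alpha\le w$ for every $\alpha\in\Phi_w$.*

**(b)** *If $u$ is the product of a subword of a reduced word for $w$, then $u\le w$.*

**(c)** *If $t$ is a reflection and $t\le w\le c$, then $tw\le tc$ and $\Phi_{tw}=\Phi_w\cap\Phi_{tc}$.*

**(d)** *If $u,w\le c$, then $u\le w$ if and only if $\Phi_u\subseteq\Phi_w$.*

*Proof.* (a) For any word, $M(w)\subseteq\operatorname{span}(\beta_1,\dots,\beta_k)$. Hence $\dim M(w)\le\ell(w)$.

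Let $\alpha\in\Phi_w$, say $\alpha=wx-x$. Since $|wx|=|x|$, the reflection $s_\alpha$ exchanges $x$ and $wx$. So $s_\alpha w$ fixes $x\notin\operatorname{Fix}(w)$ as well as every vector of $\operatorname{Fix}(w)$, and therefore $\dim M(s_\alpha w)<\dim M(w)$. By (R3), $\Phi_w$ is nonempty if $w\neq1$. Induction now gives $\ell(w)=\dim M(w)$. It follows that $s_\alpha\le w$, and that the roots of a reduced word form a basis of $M(w)$.

Conversely, suppose the $\beta_i$ are independent, and let $wx=x$. Then
$$s_{\beta_1}x-x=s_{\beta_2}\cdots s_{\beta_k}x-x\in\mathbb R\beta_1\cap\operatorname{span}(\beta_2,\dots,\beta_k)=0.$$
Repeating this shows that $x$ is orthogonal to every $\beta_i$. So $\dim M(w)=k$ and the word is reduced.

(b) Deleting a letter multiplies the product on the right by a reflection. If $m$ letters are deleted, then $\ell(u)\le\ell(w)-m$ and $\ell(u^{-1}w)\le m$. The triangle inequality forces equality in both.

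(c) Take a reduced word for $w$ that starts with $t$, and extend it to a reduced word for $c$. Removing the first letter shows that $tw\le tc$. By (a), the spaces $M(w)$ and $M(tc)$ are spanned by subsets of a single basis of $M(c)$. The intersection of these two subsets spans $M(tw)$, so $M(tw)=M(w)\cap M(tc)$.

(d) The forward implication follows from (a). For the converse, use induction on $\ell(u)$, the case $u=1$ being trivial. Choose $\alpha\in\Phi_u\subseteq\Phi_w$ and put $t=s_\alpha$, so that $t\le u,w$. By (c), we have $tu,tw\le tc$ and $\Phi_{tu}\subseteq\Phi_{tw}$. Hence $tu\le tw$ by induction. This says that $\ell(u^{-1}w)=\ell(tw)-\ell(tu)=\ell(w)-\ell(u)$. ∎

## 3. The proof

Let $c\in W$. Call a positive system $\Pi$ of $\Phi_c$ *adapted to $c$* if its simple roots can be numbered $\alpha_1,\dots,\alpha_n$ so that
$$c=s_{\alpha_1}\cdots s_{\alpha_n}.$$
For such a numbering we call $\alpha_1$ the *initial root*. By Lemma 1(a), this word is reduced. The same lemma shows that a Coxeter element $c$ of $W$ has $\Phi_c=\Phi$, and so has an adapted positive system.

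### Changing the positive system

The sequence of roots in the next proof is Steinberg's [15], and the averaging argument is that of Bernstein, Gelfand and Ponomarev [1]. Reading [13] used Steinberg's result in a similar way, to count chains in $[1,c]$ by induction on the rank.

**Lemma 2.** *Let $\Pi$ be adapted to $c$, and let $1\ne w\le c$. Then there is a positive system $\Pi'$ adapted to $c$, with initial root in $\Phi_w$, such that $\Pi'\cap\Phi_w=\Pi\cap\Phi_w$.*

*Proof.* Extend the numbering periodically by $\alpha_{i+n}=\alpha_i$. For $k\ge0$ put
$$g_k=s_{\alpha_1}\cdots s_{\alpha_k},\qquad \Pi_k=g_k\Pi,\qquad \rho_k=g_k\alpha_{k+1}.$$
Then $\Pi_k$ is a positive system of $\Phi_c$ with simple roots $g_k\alpha_{k+1},\dots,g_k\alpha_{k+n}$. The product of their reflections, in this order, is $g_{k+n}g_k^{-1}=c$. So $\Pi_k$ is adapted to $c$, with initial root $\rho_k$. By (R2), $\Pi_{k+1}$ is obtained from $\Pi_k$ by replacing $\rho_k$ with $-\rho_k$.

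Choose $\beta\in\Pi\cap\Phi_w$, and let $h$ be the order of $c$. The vector $\sum_{j=0}^{h-1}c^{-j}\beta$ lies in $M(c)\cap\operatorname{Fix}(c)=0$, so its terms cannot all lie in $\Pi$. Thus $\beta\notin c^j\Pi=\Pi_{jn}$ for some $j$. So $\beta$ is replaced at some step, that is, $\beta$ is one of the $\rho_k$.

Take the least $k$ with $\rho_k\in\Phi_w$. No root of $\Phi_w$ changes sign between $\Pi_0$ and $\Pi_k$, so we may take $\Pi'=\Pi_k$. ∎

### Removing the initial root

**Lemma 3.** *Let $\Pi$ be adapted to $c$ with initial root $\alpha$, and put $c'=s_\alpha c$. Let $w\le c$, and let $D$ be the simple system of $\Pi\cap\Phi_w$. Then:*

**(a)** *$\Pi\cap\Phi_{c'}$ is adapted to $c'$;*

**(b)** *$D\cap M(c')$ is the simple system of $\Pi\cap\Phi_w\cap\Phi_{c'}$;*

**(c)** *if $\alpha\in\Phi_w$, then $\alpha\in D\setminus M(c')$.*

*Proof.* Use coordinates in the basis $\alpha=\alpha_1,\dots,\alpha_n$ of $M(c)$. Roots in $\Pi$ have nonnegative coordinates. Since $c'=s_{\alpha_2}\cdots s_{\alpha_n}$, the space $M(c')$ consists of the vectors with first coordinate zero. This gives (a).

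Write a root $\beta\in\Pi\cap\Phi_w$ as $\sum_{\delta\in D}a_\delta\delta$ with all $a_\delta\ge0$. There is no cancellation: a coordinate that vanishes on $\beta$ vanishes on every $\delta$ with $a_\delta>0$. If $\beta\in M(c')$, these $\delta$ therefore lie in $M(c')$, which gives (b). If $\beta=\alpha$, these $\delta$ equal $\alpha$, which gives (c). ∎

### Each $w\le c$ is the product of its own simple reflections

The next statement is known. It is derived in [3, §3.1] from results of [7] or [12], and it was recently extended to all Coxeter groups of finite rank [16]. Lemmas 2 and 3 give it directly.

**Lemma 4.** *If $\Pi$ is adapted to $c$ and $w\le c$, then $\Pi\cap\Phi_w$ is adapted to $w$.*

*Proof.* Use induction on $\ell(w)$, for all $c$ and $\Pi$ at once. The case $w=1$ is trivial. Otherwise, by Lemma 2, we may assume that the initial root $\alpha$ lies in $\Phi_w$, since this can be arranged without changing $\Pi\cap\Phi_w$.

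Put $c'=s_\alpha c$ and $w'=s_\alpha w$. By Lemma 1(a,c), we have $w'\le c'$ and $\Phi_{w'}=\Phi_w\cap\Phi_{c'}$. Let $D$ be the simple system of $\Pi\cap\Phi_w$. By Lemma 3(b), the simple system of $\Pi\cap\Phi_{w'}$ is $D'=D\cap M(c')$. By Lemma 3(a) and induction, $w'$ is the product of the reflections in the roots of $D'$, in some order.

Now $|D|=\ell(w)=\ell(w')+1=|D'|+1$, so Lemma 3(c) gives $D=\{\alpha\}\sqcup D'$. Hence $w=s_\alpha w'$ has the required form. ∎

### Proof of the Theorem

We prove the following statement by induction on $\ell(c)$.

> $(*)$ *If $c\in W$ has an adapted positive system and $u,w\le c$, then $\Phi_u\cap\Phi_w=\Phi_v$ for some $v\le c$.*

If $u=c$, take $v=w$. This covers the case $\ell(c)=0$.

Otherwise, extend a reduced word for $u$ to one for $c$, and drop the last letter $r$. This gives $c'=cr$ with $u\le c'\le c$ and $\ell(c')=\ell(c)-1$. We have $c'=tc$ for the reflection $t=crc^{-1}$, and so $t\le c$. By Lemma 2 applied to $t$, there is a positive system $\Pi$ adapted to $c$ whose initial root $\alpha$ satisfies $s_\alpha=t$. Thus $c'=s_\alpha c$, as in Lemma 3.

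By Lemma 4, $w$ has a reduced word
$$w=s_{\delta_1}\cdots s_{\delta_k},$$
where $D=\{\delta_1,\dots,\delta_k\}$ is the simple system of $\Pi\cap\Phi_w$. Delete the letters with $\delta_i\notin M(c')$, and let $x$ be the product of those that remain. By Lemma 1(a,b), we have $x\le w\le c$, and $M(x)$ is spanned by $D\cap M(c')$. This span lies in $M(w)\cap M(c')$, and by Lemma 3(b) it contains $\Phi_w\cap\Phi_{c'}$. Therefore
$$\Phi_x=\Phi_w\cap\Phi_{c'}.$$
In particular, $x\le c'$ by Lemma 1(d).

By Lemma 3(a), the induction hypothesis applies to $u,x\le c'$. It gives $v\le c'\le c$ with
$$\Phi_v=\Phi_u\cap\Phi_x=\Phi_u\cap\Phi_{c'}\cap\Phi_w=\Phi_u\cap\Phi_w,$$
where the last equality holds because $u\le c'$. This proves $(*)$.

By Lemma 1(d), the element $v$ in $(*)$ is the greatest lower bound of $u$ and $w$ in $[1,c]$. A finite poset with a greatest element and pairwise meets is a lattice, because the join of two elements is the meet of their common upper bounds. ∎

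## 4. An example

The obstacle identified in [7, §4] is that $M(u)\cap M(w)$ need not be spanned by roots. The example given there is $W=S_4$, with
$$c=(1\,2\,3\,4)=(1\,2)(2\,3)(3\,4),\qquad u=(1\,2)(3\,4),\qquad w=(1\,4)(2\,3).$$

Here $u=(1\,3)c$ is itself a coatom. Ignoring the normalisation of roots, one step of Lemma 2 turns the usual simple system into
$$\alpha_1=e_1-e_3,\qquad \alpha_2=e_3-e_4,\qquad \alpha_3=e_2-e_1,$$
and $M(u)=\operatorname{span}(\alpha_2,\alpha_3)$. The simple roots of $\Phi_w$ are $\alpha_1+\alpha_2$ and $\alpha_1+\alpha_3$. Both involve $\alpha_1$, so both letters of $w$ are deleted, and $u\wedge w=1$.

The line $M(u)\cap M(w)$ is spanned by the difference of these two roots, in which $\alpha_1$ cancels. Such cancellation cannot occur in a root of $\Phi_w$, because its coefficients on the simple roots of $\Phi_w$ all have the same sign. This is why choosing the positive system to suit the coatom removes the obstacle.
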